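\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fr}{\mathbf e}
\newcommand{\ep}{\epsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\lr}[1]{\left(#1\right)}

\begin{document}
\title[Sharp Pairing Probabilities]{Sharp Probabilities for the Pairing of Zeros and Critical Points of Random Meromorphic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
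We find the sharp tail of the distance from a prescribed zero $\xi$ of a Gaussian random polynomial of degree $N$ to the nearest critical point. This distance exceeds $t$ times its typical value with probability asymptotic to $CN^{-k(k-1)/2}$ when $\rho_{k-1}<t<\rho_k$, where $\rho_k$ is the largest modulus of a zero of $\sum_{j\le k}z^j/j!$. It exceeds $N^{-1+\ep}$ with probability $\exp(-(c+o(1))N^{2\ep}\log N)$, and we compute $c$. An explicit disk with radius of order $N^{-1}$ contains exactly one critical point with probability $1-O(N^{-3/2})$. Without conditioning, the same bound holds simultaneously for all zeros away from the points where the mean field vanishes. These results are proved on any closed Riemann surface. They strengthen a pairing theorem of Hanin, whose stated rate we also correct.
\end{abstract}
\maketitle

\section{Introduction}
This article determines how often a zero of a random meromorphic function fails to have a critical point next to it. We begin with polynomials. Let $h$ be a smooth positive Hermitian metric on $\mathcal O(1)\to\C P^1$, let $z_0$ be the standard frame over $\C$, and put $\phi=\log\norm{z_0}_h^{-2}$. Fix $\xi\in\C$ with
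\[\mu:=\frac{\partial\phi}{\partial z}(\xi)\ne0 .\]
Let $p_N$ be the Gaussian polynomial of degree $N$ associated with $h$, conditioned to vanish at $\xi$ (see \S\ref{S:Def}). Hanin \cite{H} found that $p_N'$ is likely to have exactly one zero within $N^{-1+\ep}$ of $\xi$ and none within $N^{-1-\ep}$, and stated the bound $O(N^{-3/2+3\ep})$ for the probability of failure.

Our answer involves the partial sums $\exp_k(z)=\sum_{j=0}^kz^j/j!$. Set
\[\rho_k:=\max\{\abs z:\exp_k(z)=0\},\qquad \rho_1=1,\quad\rho_2=\sqrt2,\quad\rho_3\approx1.94 .\]
This sequence increases strictly to infinity. Write $d_N$ for the Euclidean distance from $\xi$ to the nearest zero of $p_N'$.

\begin{Thm}\label{T:Poly}
The following hold as $N\to\infty$.
\begin{enumerate}
\item With probability $1-O(N^{-3/2})$, the disk $\{z:\abs{1+N\mu(z-\xi)}<1\}$ contains exactly one critical point of $p_N$.
\item If $k\ge2$ and $\rho_{k-1}<t<\rho_k$, there is $C=C(h,\xi,t)\in(0,\infty)$ with
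\[\PP\lr{N\abs\mu\, d_N\ge t}=(C+o(1))\,N^{-k(k-1)/2}.\]
\item For every $\ep\in(0,1)$,
\[\PP\lr{d_N\ge N^{-1+\ep}}=\exp\lr{-\lr{\tfrac12(1-\ep)\abs\mu^2+o(1)}N^{2\ep}\log N}.\]
\end{enumerate}
\end{Thm}

The exponent in (2) is a step function of $t$. The probability has order $N^{-1}$ for $1<t<\sqrt2$, order $N^{-3}$ for $\sqrt2<t<\rho_3$, then order $N^{-6}$, and so on.

The disk in (1) passes through $\xi$ instead of being centered there, and this matters. We show that the centered disk of radius $N^{-1+\ep}$, $0<\ep<\frac12$, contains a second critical point with probability of exact order $N^{-1+2\ep}$. The rate stated in \cite{H} is therefore not valid for that disk (Remark \ref{R:Compare}).

\subsection{Riemann Surfaces}
Let $(L,h)$ be a holomorphic line bundle with a smooth positive metric over a closed Riemann surface $\Sigma$. If $\fr$ is a local holomorphic frame and $\psi=\log\norm{\fr}_h^{-2}$, then $\psi_{z\bar z}\abs{dz}^2$ defines a metric on $\Sigma$. We write $d$ for its distance, $dA$ for its area form, and $\omega_h=dA/\pi$.

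Put $H_N=H^0(\Sigma,L^N)$ and fix a nonzero $\sigma_N\in H_N$, with zero divisor $Z_N$. The \emph{critical points} of $s\in H_N$ are the zeros of $d(s/\sigma_N)$ off $Z_N$, counted with multiplicity. Polynomials are the case $L=\mathcal O(1)$, $\sigma_N=z_0^N$.

For each $\xi\in\Sigma$ we fix a holomorphic coordinate $z$ centered at $\xi$, with range $\{\abs z<r_0\}$, and a frame $\fr$ such that
\begin{equation}\label{E:Frame}
\psi(z)=\abs z^2+O(\abs z^3),\qquad \psi\ge0 .
\end{equation}
These choices are made measurably in $\xi$, with uniform bounds on all derivatives. K\"ahler normal coordinates are one possibility.

\subsection{Definition of the Ensembles}\label{S:Def}
The Hermitian Gaussian ensemble is the standard complex Gaussian measure on $H_N$ for the inner product $\int_\Sigma h^N(s_1,s_2)\,\omega_h$. There are two natural ways to impose a zero at $\xi$.

\begin{definition}
The \emph{conditional measure} $\PP_0$ is the standard Gaussian measure on $H_N^\xi=\{s\in H_N:s(\xi)=0\}$. The \emph{Palm measure} $\PP_1$ is the probability measure whose density with respect to $\PP_0$ is proportional to $\norm{\nabla s(\xi)}^2$.
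\end{definition}

Theorem \ref{T:Poly} and \cite{H} concern $\PP_0$. The measure $\PP_1$ is the law of an unconditioned section seen from one of its own zeros; see \eqref{E:KacRice}. We treat $\PP_\beta$, $\beta\in\{0,1\}$, together.

\section{Main Result}
Our estimates are expressed in terms of the following quantities.

\begin{definition}
Let $\phi_N=\log\norm{\sigma_N}_{h^N}^{-2}$. For $\xi\notin Z_N$, in the coordinate centered at $\xi$, set
\[E=E(\xi):=\frac{\partial\phi_N}{\partial z}(0),\qquad
\Lambda:=N+\sum_{p\in Z_N}\frac1{d(\xi,p)^{2}},\qquad
\delta:=\frac{\sqrt N}{\abs E},\qquad \kappa:=\frac{\Lambda}{\abs E^2}.\]
The sum counts multiplicities. We write $\cN_R$ for the number of critical points in $\{\abs z<R\}$.
\end{definition}

Always $\delta^2\le\kappa$. If $\xi$ stays away from $Z_N$ and $\abs E\asymp N^{1-\Gamma}$, then $\delta\asymp N^{-1/2+\Gamma}$ and $\kappa\asymp\delta^2$.

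\begin{definition}\label{D:Paired}
When $\abs{E(\xi)}>2/r_0$, let $D(\xi):=\{\abs{1+Ez}<1\}$. A zero $\xi$ of $s$ is \emph{paired} if $D(\xi)$ is defined and contains exactly one critical point $\zeta(\xi)$, and if $\zeta(\xi)\notin D(\xi')$ for every other zero $\xi'$ with $\abs{E(\xi')}\ge\abs{E(\xi)}$.
\end{definition}

The last requirement makes $\xi\mapsto\zeta(\xi)$ injective on paired zeros. For $k\ge2$ and $p\in\C^{k-1}$, put $P_p(v)=v^k+\sum_{j=1}^{k-1}p_jv^j$ and
\[\Omega_k(t):=\{p:\ P_p'-P_p\text{ has no zero in }\abs v\le t\},\qquad
c_{k,\beta}:=\frac{((k-1)!)^{1-\beta}}{\pi^{k-1}}\prod_{j=1}^{k-1}\frac{j!}{k!}.\]

\begin{Thm}\label{T:Main}
Let $\beta\in\{0,1\}$, and let $\sigma_N$ and $\xi=\xi_N\notin Z_N$ be any sequences for which $\kappa\to0$ as $N\to\infty$.
\begin{enumerate}
\item \textbf{Pairing.} We have
\[\PP_\beta(\xi\text{ is not paired})\le C\,\delta^{2+2\beta}(\delta+\kappa)\]
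whenever $N\ge N_0$ and $\kappa\le\kappa_0$. Here $C,N_0,\kappa_0>0$ are independent of $\sigma_N$ and $\xi$.
\item \textbf{Tail.} For fixed $k\ge2$ and $\rho_{k-1}<t<\rho_k$,
\[\PP_\beta\lr{\cN_{t/\abs E}=0}=\Big(c_{k,\beta}\int_{\Omega_k(t)}\abs{p_1}^{2\beta}dp+o(1)\Big)\,\delta^{(k-1)(k+2\beta)},\]
where $dp$ is Lebesgue measure. The integral is finite and positive.
\item \textbf{Large deviations.} Suppose $d(\xi,Z_N)$ is bounded below, $t=t_N\to\infty$, and $t\delta^2\to0$. Then
\[\log\PP_\beta\lr{\cN_{t/\abs E}=0}=-\lr{\tfrac12+o(1)}\,t^2\log\frac1{t\delta^2}.\]
\item \textbf{Centered annuli.} Let $q_\beta=1-\PP_\beta(\cN_{R_-}=0,\ \cN_{R_+}=1)$. If $R_\pm=t_\pm/\abs E$ with fixed $0<t_-<1<t_+$, then $q_\beta=O(\delta^{2+2\beta})$. If instead $R_-\abs E\le\frac12$, $R_+\abs E\to\infty$ and $\Lambda R_+^2\to0$, then
\[q_\beta=(1+o(1))\lr{NR_+^2/2}^{1+\beta}.\]
\item \textbf{Fluctuations.} With probability tending to one, $\zeta=\zeta(\xi)$ is the critical point nearest to $\xi$. If $\kappa=o(\delta)$, then $\delta^{-1}(1+E\,z(\zeta))$ converges in law under $\PP_\beta$ to the rotation invariant random variable $X_\beta$ with
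\[\PP(\abs{X_\beta}>y)=(1+2y^2)^{-1-\beta}.\]
\end{enumerate}
\end{Thm}

To obtain Theorem \ref{T:Poly}, take $\beta=0$ and use a constant multiple of the affine coordinate centered at $\xi$. Then $\delta\asymp N^{-1/2}$ and $\kappa\asymp N^{-1}$, and in (3) one takes $t=\abs\mu N^\ep$.

\begin{remark}\label{R:Compare}
Suppose $\xi$ stays away from $Z_N$, $\abs E\asymp N^{1-\Gamma}$, and $R_\pm=N^{-1+\Gamma\pm\ep}$ with $0<\ep<\frac12-\Gamma$. Theorem 2 of \cite{H} asserts that $q_0=O(N^{-3/2+2\Gamma+3\ep})$. Part (4) gives
\[q_0=(\tfrac12+o(1))N^{-1+2\Gamma+2\ep},\qquad q_1=(\tfrac14+o(1))N^{-2+4\Gamma+4\ep}.\]
Since $\ep<\frac12$, the asserted rate fails, already for $SU(2)$ polynomials. The qualitative conclusion $q_0\to0$ is correct. The failure is caused by extra critical points: by (3), the probability of having none within $R_+$ is at most $\exp(-cN^{2\ep}\log N)$. On replacing the annulus by $D(\xi)$, part (1) gives the rate $N^{-3/2+3\Gamma}$ under $\PP_0$. For $\Gamma=0$ this is smaller than the asserted rate for every $\ep$.
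\end{remark}

The bounds for $\PP_1$ are small enough to be summed over all zeros.

\begin{Thm}\label{T:All}
Let $\sigma_N=\sigma^N$ with $0\ne\sigma\in H^0(\Sigma,L)$, put $\phi=\log\norm\sigma_h^{-2}$, and draw $s$ from the unconditioned ensemble. Let $\cK\subset\Sigma$ be a compact set containing no critical point of $\phi$. It may contain zeros of $\sigma$.
\begin{enumerate}
\item With probability $1-O(N^{-3/2})$, every zero of $s$ in $\cK$ is paired.
\item Let $k\ge2$ and $t>\rho_{k-1}$. With probability $1-O(N^{2-k(k+1)/2})$, every zero $\xi\in\cK$ has a critical point in its coordinate disk of radius $t/\abs{E(\xi)}$.
\item On all of $\Sigma$, count the unpaired zeros together with the critical points that are not $\zeta(\xi)$ for a paired zero $\xi$. The expected count is $O(\sqrt N)$. It is $O(1)$ if all critical points of $\phi$ are nondegenerate.
\end{enumerate}
\end{Thm}

\begin{remark}
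The bound in Theorem \ref{T:All}(1) is summable. Under any coupling of the ensembles, therefore, almost surely all zeros in $\cK$ are paired for all large $N$.
\end{remark}

\section{Discussion}
\subsection{Electrostatic Explanation for the Exponents}
This subsection is heuristic and is not used in the proofs. In the variable $v=-Ez$, the function $s/\sigma_N$ resembles $P(v)e^{-v}$. The exponential represents the constant field of the distant charges, and the polynomial $P$ records the zeros $v_1=0,v_2,\dots,v_k$ at bounded distance. Equilibria solve
\[\sum_{j=1}^k\frac1{v-v_j}=1 .\]
Usually $k=1$ and the solution is $v=1$. A cluster of $k$ charges can push all equilibria out to distance $\rho_k$, and no further. Such a cluster has $\PP_0$-probability of order $\delta^{k(k-1)}$, which accounts for the steps in Theorem \ref{T:Main}(2).

When $k=2$, the two terms have real parts adding to $1$, so generically exactly one real part exceeds $\frac12$. The set $\{\operatorname{Re}(1/v)>\frac12\}$ is $D(\xi)$. Two nearby zeros thus still divide the equilibria between their disks, which is why $D(\xi)$ does better than a centered disk.

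\subsection{Meaning of $\Lambda$}
The quantity $\Lambda$ bounds the gradient of the mean field near $\xi$. No such quantity appears in \cite{H}, but a lower bound on $\abs E$ alone cannot give pairing for arbitrary $\sigma_N$. For example, take $SU(2)$ polynomials $p_N=\sum_{j\ge1}a_j\binom Nj^{1/2}z^j$, $\xi=0$, and $\sigma_N=(z-1/N)z_0^N$. Then $\abs E=N$. On $\abs z\le N^{-1+\ep}$, $\ep<\frac14$, we have
\[(z-1/N)p_N'-p_N=-a_1N^{-1/2}+O(N^{-1+2\ep})\]
in probability, so this disk is likely to contain no critical point.

\subsection{Earlier Work}
Pairing was predicted by Dennis and Hannay \cite{DH} and studied for Gaussian ensembles by Hanin \cite{H0,H}, to whom our setting and its electrostatic reading are due. For independent roots, Hanin \cite{H2} located the paired critical point by Rouch\'e's theorem on a circle about its predicted position. We use the same device, on a circle through $\xi$ itself, a case excluded there. Also for independent roots, Kabluchko and Seidel \cite{KS} proved Gaussian fluctuations, and O'Rourke and Williams \cite{OW} proved Wasserstein bounds.

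The closest recent result is due to Feng \cite{F}. For $SU(2)$ polynomials he used the Palm measure to show that $1+E\,z(\zeta)\to0$ in probability at a uniformly chosen bulk zero, and he deduced a limit law for the empirical measure of the distances. He asked for the local fluctuations. Theorem \ref{T:Main}(5), with $\beta=1$ and \eqref{E:KacRice}, answers this: they are of relative size $N^{-1/2}$ and are not Gaussian. We do not address his question on linear statistics.

The lack of repulsion from $\xi$ under $\PP_0$ was observed by Shiffman, Zelditch and Zhong \cite{SZZ}. Close pairs of zeros are studied by Feng and Yao \cite{FY}. The idea of estimating rare configurations of zeros through small Taylor coefficients comes from work on holes and overcrowding \cite{ST,K}. Lemma \ref{L:Grace} below is a direct application of the Grace--Walsh--Szeg\H o theorem, and Lemma \ref{L:Jets} is Tian's peak section construction \cite{T} with the dependence on the order recorded.

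\section{Outline}
In \S\ref{S:Notation} we put the critical point equation in local form, and in \S\ref{S:Bergman} we state the facts we need about Bergman kernels. Theorem \ref{T:Main} is proved in \S\ref{S:Proof} and Theorem \ref{T:All} in \S\ref{S:All}. The appendix, \S\ref{S:App}, proves the three lemmas of \S\S\ref{S:Notation}--\ref{S:Bergman}. No estimate from \cite{H} is used.

\section{Notation}\label{S:Notation}
Throughout, $N$ is large. The positive constants $C,c$ may change from line to line and are independent of $N,\sigma_N,\xi$. We rotate the coordinate at $\xi$ so that $E=-\abs E$. Write
\[s=\sqrt N\,F\,\fr^N,\qquad\sigma_N=g\,\fr^N,\qquad A:=-g'/g=\partial_z(\phi_N-N\psi).\]
Then $A(0)=E$, and the critical points are the solutions of
\begin{equation}\label{E:Crit}
F'+AF=0 .
\end{equation}

\begin{Lem}\label{L:Field}
We have $\abs E\le CN/d(\xi,Z_N)$. On the disk $\abs z\le c\,d(\xi,Z_N)$, which contains $\abs z\le c\Lambda^{-1/2}$, the second derivatives of $\phi_N$ and the derivative $A'$ are bounded by $C\Lambda$.
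\end{Lem}

In particular, with $v=\abs Ez$ and $f(v)=F(v/\abs E)$, equation \eqref{E:Crit} becomes
\begin{equation}\label{E:CritScaled}
f'-\alpha f=0,\qquad\alpha=A/E=1+O(\kappa)\quad\text{for bounded }v .
\end{equation}

Choose an orthonormal basis $S_j=\sqrt NF_j\fr^N$, $j=0,1,\dots$, of $H_N$ with strictly increasing orders of vanishing at $\xi$ and positive leading coefficients. Then $F_j=O(z^j)$, and under $\PP_0$
\[F=\sum_{j\ge1}a_jF_j ,\]
where the $a_j$ are independent with density $\pi^{-1}e^{-\abs a^2}$. We use one sequence $(a_j)$ for all $N$. In these terms, $d\PP_1=\abs{a_1}^2d\PP_0$. Except in \S\ref{S:All}, $\EE$ denotes expectation under $\PP_0$.

\section{Bergman Kernels}\label{S:Bergman}
The theorem of Tian, Catlin and Zelditch \cite{T,C,Z} gives $\sum_j\norm{S_j(x)}^2_{h^N}=N+O(1)$ in $C^m(\Sigma)$ for every $m$. That is,
\begin{equation}\label{E:TCZ}
\sum_{j\ge0}\abs{F_j(z)}^2=e^{N\psi(z)}\lr{1+O(N^{-1})},
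\end{equation}
and all derivatives of the error term are $O(N^{-1})$. We need no off-diagonal expansion.

\begin{Lem}\label{L:Basis}
\textup{(a)} For fixed $j$, $F_j(u/\sqrt N)\to u^j/\sqrt{j!}$, locally uniformly in $u$ and uniformly in $\xi$.

\textup{(b)} Let $r<r_0/2$ and $M=Ce^{CNr^2}$. Every $s\in H_N$ satisfies $\sup_{\abs z\le r}\abs F\le M\norm s$. For any set $J$ of indices, $Y=\sup_{\abs z\le r}\lvert\sum_{j\in J}a_jF_j\rvert$ satisfies $\EE\, e^{Y^2/M^2}\le2$.
\end{Lem}

For Theorem \ref{T:Main}(3) we must also prescribe a growing number of Taylor coefficients.

\begin{Lem}\label{L:Jets}
There is a constant $M_0$ with the following property. Let $1\le K\le cN$ be an integer, let $r=M_0\sqrt{K/N}$, and let $G$ be holomorphic on $\abs z\le r$. Then some $s\in H_N$ satisfies
\[F=G+O(z^{K+1}),\qquad\norm s\le e^{CK}\sup_{\abs z\le r}\abs G .\]
\end{Lem}

\section{Proof of Theorem \ref{T:Main}}\label{S:Proof}
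Parts (2) and (4) follow from two lemmas, one deterministic and one probabilistic.

\begin{Lem}\label{L:Grace}
Let $P\ne0$ be a polynomial of degree at most $k$ with $P(0)=0$. Then $P'-P$ has a zero in $\abs v\le\rho_k$. There is a monic such $P$ with $P'-P=-(v-v_0)^k$ and $\abs{v_0}=\rho_k$. Moreover $\rho_{k}<\rho_{k+1}$, $\rho_k\le k$, and $\rho_k/k\to1$.
\end{Lem}

For $T>0$, let $\mathcal X_T$ be the space of functions continuous on $\abs v\le T$, holomorphic inside, and vanishing at $0$, with the supremum norm.

\begin{Lem}\label{L:Cluster}
Fix $k\ge2$ and $T>0$. Let $\lambda=\lambda_N>0$ satisfy $\nu:=\lambda\sqrt N\to0$, and put $f(v)=F(\lambda v)$. Let $\cC_N\subset\mathcal X_T$ be Borel sets invariant under multiplication by nonzero constants. Assume:
\begin{itemize}
\item[(H1)] Every nonzero polynomial in $\mathcal X_T$ of degree less than $k$ has a neighborhood that is disjoint from $\cC_N$ for all large $N$.
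\end{itemize}
Then $\PP_\beta(f\in\cC_N)=O(\nu^{(k-1)(k+2\beta)})$. Assume in addition, for some Borel set $\Omega\subset\C^{k-1}$:
\begin{itemize}
\item[(H2)] For almost every $p$, the polynomial $P_p$ has a neighborhood on which $1_{\cC_N}\equiv1_\Omega(p)$ for all large $N$.
\end{itemize}
Then
\[\nu^{-(k-1)(k+2\beta)}\,\PP_\beta(f\in\cC_N)\longrightarrow c_{k,\beta}\int_\Omega\abs{p_1}^{2\beta}dp<\infty .\]
\end{Lem}

\begin{proof}[Proof of part (2)]
Take $\lambda=1/\abs E$, so that $\nu=\delta$, and take $T=2t$. Let $\cC_N$ be the set of $f$ for which $f'-\alpha f$ has no zero in $\abs v<t$. If $f\to P$ in $\mathcal X_T$ and $N\to\infty$, then $f'-\alpha f\to P'-P$ locally uniformly in $\abs v<T$, by \eqref{E:CritScaled}. Since $t>\rho_{k-1}$, Lemma \ref{L:Grace} and Hurwitz's theorem give (H1).

Hurwitz's theorem also gives (H2) with $\Omega=\Omega_k(t)$ at every $p$ for which $P_p'-P_p$ has no zero on $\abs v=t$. The remaining $p$ form a null set. Indeed, for each $v$ on that circle, the equation $\sum_{j=1}^kp_jv^{j-1}(j-v)=0$, with $p_k=1$, defines a complex hyperplane or the empty set, because $1-v$ and $2-v$ do not both vanish. The union over the circle is therefore semialgebraic of real codimension at least one.

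Finally, $\Omega_k(t)$ is open, and it is nonempty by Lemma \ref{L:Grace} since $t<\rho_k$. So the integral is positive.
\end{proof}

\begin{proof}[Proof of part (4)]
Fix $t\ne1$. Apply Lemma \ref{L:Cluster} with $k=2$, $\lambda=1/\abs E$ and $T=2t$ to the set of $f$ for which the number of zeros of $f'-\alpha f$ in $\abs v<t$ differs from $1_{\{t>1\}}$. For $P=v$ we have $P'-P=1-v$, so (H1) holds. Hence
\begin{equation}\label{E:FixedT}
\PP_\beta\lr{\cN_{t/\abs E}\ne1_{\{t>1\}}}=O(\delta^{2+2\beta}),
\end{equation}
which proves the first assertion.

For the second, put $t=R_+\abs E\to\infty$ and take $k=2$, $\lambda=R_+$, $T=2$. Equation \eqref{E:Crit} now reads $t^{-1}f'-(A/E)f=0$, and $A/E=1+O(\Lambda R_+^2/t)\to1$ by Lemma \ref{L:Field}. Let $\cC_N$ be the set of $f$ for which this equation does not have exactly one solution in $\abs v<1$. As $f\to P$, its left side tends to $-P$. So (H1) holds, and (H2) holds with $\Omega=\{\abs{p_1}<1\}$, since $P_p=v(v+p_1)$. As $c_{2,\beta}=1/(2\pi)$, we obtain
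\[\PP_\beta(\cN_{R_+}\ne1)=(1+o(1))(NR_+^2/2)^{1+\beta}.\]
By \eqref{E:FixedT}, $\PP_\beta(\cN_{R_-}\ne0)=O(\delta^{2+2\beta})$. This is negligible because $NR_+^2=t^2\delta^2$.
\end{proof}

\subsection{Proof of Lemma \ref{L:Grace}}
For any polynomial $Q$, the unique polynomial solution of $P'-P=Q$ is $P=-\sum_{m\ge0}Q^{(m)}$. Thus $P(0)=0$ if and only if $\int_0^\infty e^{-x}Q(x)\,dx=0$. The binomial theorem gives
\begin{equation}\label{E:Laplace}
\int_0^\infty e^{-x}(x-w)^k\,dx=k!\,\exp_k(-w).
\end{equation}
Taking $-v_0$ to be a zero of $\exp_k$ of largest modulus produces the monic example.

Now suppose that $P(0)=0$ and that $Q=P'-P\ne0$ has no zero in $\abs v\le\rho_k$. Then $Q(x)=Q(0)\prod_{i=1}^k(1-y_ix)$ with all $\abs{y_i}<1/\rho_k$; some $y_i$ may be $0$. The polynomial
\[\Phi(y_1,\dots,y_k)=\int_0^\infty e^{-x}\prod_{i=1}^k(1-y_ix)\,dx\]
vanishes at this point. The Grace--Walsh--Szeg\H o theorem \cite[\S3.4]{RS} says that if $\Phi$ is symmetric and affine in each variable, and the $y_i$ lie in a disk, then $\Phi(y_1,\dots,y_k)=\Phi(y,\dots,y)$ for some $y$ in that disk. So $\Phi(y,\dots,y)=0$ with $\abs y<1/\rho_k$, and $y\ne0$ because $\Phi(0)=1$. By \eqref{E:Laplace}, $\exp_k(-1/y)=0$. This contradicts the definition of $\rho_k$.

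The zeros of $\exp_k=\exp_{k+1}'$ lie in the convex hull of those of $\exp_{k+1}$, and the two polynomials have no common zero. Since disks are strictly convex, $\rho_k<\rho_{k+1}$. The coefficients of $\exp_k(kz)$ are positive and nondecreasing, so $\rho_k\le k$ by the Enestr\"om--Kakeya theorem. Szeg\H o \cite{Sz} proved that the zero sets of $\exp_k(kz)$ converge to the curve $\{\abs{ze^{1-z}}=1,\ \abs z\le1\}$. This curve contains $1$, so $\rho_k/k\to1$. \qed

\subsection{Proof of Lemma \ref{L:Cluster}}
Write $f_j(v)=F_j(\lambda v)$ and $U_m=\sum_{j\ge m}a_jf_j$. Since $F_j=O(z^j)$, Lemma \ref{L:Basis}(a) gives
\begin{equation}\label{E:Monomial}
\nu^{-j}f_j\to v^j/\sqrt{j!}\quad\text{in }\mathcal X_T .
\end{equation}
By Lemma \ref{L:Basis}(b) with $r=N^{-1/2}$ and the Schwarz lemma, every moment of $W_m:=\nu^{-m}\norm{U_m}$ is bounded in $N$, for each fixed $m$.

We claim that for large $N$,
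\begin{equation}\label{E:Small}
f\in\cC_N\quad\Longrightarrow\quad\abs{a_j}\le C\nu^{k-j}W_k\quad\text{for }1\le j<k .
\end{equation}
Otherwise, along a subsequence, there are elements $\sum_{j<k}x_j\nu^{-j}f_j+U$ of $\cC_N$ with $\norm U/\max_j\abs{x_j}\to0$. Rescale them so that $\max_j\abs{x_j}=1$. By \eqref{E:Monomial}, a further subsequence converges to a nonzero polynomial of degree less than $k$, contrary to (H1).

The variable $W_k$ is independent of $a_1,\dots,a_{k-1}$, and $\EE[\abs{a_j}^{2\beta};\abs{a_j}\le x]\le x^{2+2\beta}$. With $n=k-1+\beta$, \eqref{E:Small} therefore gives
\[\PP_\beta(f\in\cC_N)\le C\nu^{k(k-1)+2\beta(k-1)}\,\EE\, W_k^{2n}.\]
This is the first assertion.

For the second, condition on $(a_j)_{j\ge k}$ and substitute $a_j=p_ja_k\nu^{k-j}\sqrt{j!/k!}$ for $j<k$. Then $f$ is a nonzero multiple of
\[f^{(p)}:=\sum_{j=1}^kp_j\sqrt{j!}\,\nu^{-j}f_j+\frac{\sqrt{k!}}{a_k\nu^k}U_{k+1},\qquad p_k=1,\]
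and the change of variables gives
\begin{gather*}
\PP_\beta(f\in\cC_N)=\frac{\nu^{(k-1)(k+2\beta)}}{\pi^{k-1}(k!)^\beta}\Big(\prod_{j=1}^{k-1}\frac{j!}{k!}\Big)\,\EE J_N,\\
J_N:=\abs{a_k}^{2n}\int1_{\cC_N}(f^{(p)})\abs{p_1}^{2\beta}\exp\Big(-\sum_{j<k}\abs{p_ja_k}^2\nu^{2(k-j)}\frac{j!}{k!}\Big)dp .
\end{gather*}
By \eqref{E:Small}, the integrand is supported in $\abs p\le CW_k/\abs{a_k}$. Hence $J_N\le CW_k^{2n}$, and the $J_N$ are uniformly integrable.

Since $\nu^{-k}\norm{U_{k+1}}=\nu W_{k+1}\to0$ in probability, every subsequence has a further subsequence on which this holds almost surely. Along it, $W_k$ converges and $f^{(p)}\to P_p$ for all $p$. By (H2) and bounded convergence, $\Omega$ is essentially bounded and $J_N\to\abs{a_k}^{2n}\int_\Omega\abs{p_1}^{2\beta}dp$. Taking expectations and using $\EE\abs{a_k}^{2n}=n!$ gives the constant $c_{k,\beta}$. \qed

\subsection{Proof of Parts (1) and (5)}
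We use the variable $v=\abs Ez$ and put $x=v-1$, so that $D(\xi)=\{\abs x<1\}$. Let $\eta=\delta+\kappa$, which we may assume small. Write $f=a_1f_1+U$ with $U=\sum_{j\ge2}a_jf_j$ and $f_j(v)=F_j(v/\abs E)$. Set
\[b_1=a_1f_1'(0),\qquad b_2=\tfrac12U''(0),\qquad Y=\sup_{\abs v\le1/\delta}\abs U,\qquad m=\abs{b_1}+\delta^2Y .\]
By Lemma \ref{L:Basis}, $f_1'(0)\ge\delta/2$, the function $f_1$ is bounded by $C$ on $\abs v\le1/\delta$, and $Y$ has bounded moments. The pair $(b_2,Y)$ is independent of $b_1$. Cauchy's estimates give $\abs{b_2}\le\delta^2Y$ and
\begin{equation}\label{E:Quad}
f(v)=b_1v+b_2v^2+O(\delta m\abs v),\qquad\abs v\le10 .
\end{equation}
With \eqref{E:CritScaled}, this yields
\begin{equation}\label{E:QuadCrit}
f'-\alpha f=-b_1x+b_2(1-x^2)+O(\eta m),\qquad\abs x\le1 .
\end{equation}
Let $I$ be the segment from $-2ib_2$ to $2ib_2$. We claim that, for a large constant $C_0$,
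\begin{equation}\label{E:Good}
\operatorname{dist}(b_1,I)>C_0\eta m\quad\Longrightarrow\quad\xi\text{ is paired}.
\end{equation}

The main term of \eqref{E:QuadCrit} equals $-x\,(b_1+b_2(x-x^{-1}))$. On $\abs x=1$ the second factor stays in the segment $b_1+I$. It thus has modulus at least $\operatorname{dist}(b_1,I)$ and winding number zero. By Rouch\'e's theorem, $D(\xi)$ contains exactly one critical point $\zeta$. From now on $x$ denotes its position.

Suppose that $\zeta\in D(\xi')$ for another zero $\xi'$ with $\abs{E(\xi')}\ge\abs E$. Then $q=v(\xi')$ satisfies $0<\abs q\le5$, and \eqref{E:Quad} gives $b_1=-b_2q+O(\eta m)$. Let $z'$ be the coordinate centered at $\xi'$. Lemma \ref{L:Field} gives $\partial_z\phi_N(\xi')=E(1+O(\kappa))$, and the transition from $z$ to $z'$ has bounded second derivative. Since $1/\abs E\le\eta$, the chain rule gives
\[E(\xi')\,z'(\zeta)=-(v(\zeta)-q)(1+O(\eta)).\]
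Hence $y:=x-q$ satisfies $\abs y\le1+C\eta$. Substituting for $b_1$ in \eqref{E:QuadCrit}, we find
\[\abs{b_2}\abs{1-xy}\le C\eta m .\]
From $\abs x<1$ and $\abs y\le1+C\eta$ we get $1-\abs x^2\le C(\abs{1-xy}+\eta)$. The identity $y-\bar x=y(1-\abs x^2)+\bar x(xy-1)$ then shows that $\abs{b_2}\abs{y-\bar x}\le C\eta m$. Therefore
\[b_1=b_2(y-x)+O(\eta m)=b_2(\bar x-x)+O(\eta m).\]
As $b_2(\bar x-x)\in I$, this contradicts the hypothesis of \eqref{E:Good} once $C_0$ is large. The claim follows.

Now assume $C_0\eta\le\frac12$. If $\xi$ is not paired, \eqref{E:Good} gives $\abs{b_1}\le2\delta^2Y+\frac12m$, that is, $\abs{b_1}\le5\delta^2Y$. So $b_1$ lies within $6C_0\eta\delta^2Y$ of $I$. This region is determined by $(b_2,Y)$ and has area at most $C\eta\delta^4Y^2$. On it $\abs{a_1}\le C\delta Y$, and the $\PP_0$-density of $b_1$ is at most $C\delta^{-2}$. Hence
\[\PP_\beta(\xi\text{ is not paired})\le C\eta\,\delta^{2+2\beta}\,\EE\, Y^{2+2\beta},\]
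which proves (1).

The first assertion of (5) follows from (1) and \eqref{E:FixedT} with $t=3$. For the second, let $B_1,B_2$ be the coefficients of $v,v^2$ in $f$, and let $Y'=\sup_{\abs v\le1/\delta}\abs f$. By Lemma \ref{L:Basis}, $B_1/\delta\to a_1$, $B_2/\delta^2\to a_2/\sqrt2$, and $Y'$ is tight under $\PP_\beta$. At the paired critical point,
\[B_1x=B_2(1-x^2)+O\lr{(\delta^3+\kappa\delta)Y'},\qquad\abs x<1 .\]
When $\kappa=o(\delta)$, this shows first that $x/\delta$ is tight, and then that $x/\delta\to a_2/(\sqrt2a_1)$ in probability. Finally, $1+E\,z(\zeta)=-x$, and
\[\PP_\beta\big(\abs{a_2}>\sqrt2\,y\abs{a_1}\big)=\EE\big[\abs{a_1}^{2\beta}e^{-2y^2\abs{a_1}^2}\big]=(1+2y^2)^{-1-\beta}.\]
This proves (5). \qed

\subsection{Proof of Part (3)}
Fix $\eta\in(0,\frac14)$. In this subsection constants may depend on $\eta$ and on the lower bound for $d(\xi,Z_N)$. Put
\[\theta=t\delta^2,\qquad R=t/\abs E,\qquad K=\lfloor3t\rfloor .\]
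By Lemma \ref{L:Field}, $\abs E\le CN$, and $\abs{A'}\le CN$ on a fixed disk. Thus $R\le C\theta$, $K=o(N)$, and $NR^2=\theta t$. To a section $s$ we now attach
\[f(w)=F(Rw)\exp\int_0^{Rw}(A(z)-E)\,dz ,\]
and we let $f_j$ correspond to $S_j$. Then $s/\sigma_N$ is a constant multiple of $f(w)e^{-tw}$. So $\cN_R$ is exactly the number of zeros in $\abs w<1$ of
\[\cD f:=t^{-1}f'-f .\]

Write $\norm\cdot_r$ for the supremum over $\abs w\le r$. For $\abs w\le C\theta^{-1/2}$, the point $z=Rw$ tends to $0$ and $N\abs z^2\le Ct$. There the exponential factor in $f$ and its reciprocal are at most $e^{Ct}$. Lemma \ref{L:Basis}(b) therefore gives
\begin{equation}\label{E:Sup}
\norm f_{\theta^{-1/2}}\le e^{Ct}\norm s,\qquad
\PP_0\Big(\Big\lVert\sum_{j\in J}a_jf_j\Big\rVert_{\theta^{-1/2}}>e^{Ct}y\Big)\le2e^{-y^2}.
\end{equation}
A polynomial $P$ of degree $j\le K$ satisfies $\norm P_r\le r^j\norm P_1$ for $r\ge1$. Applying Lemma \ref{L:Jets} to $P$ divided by the exponential factor, we obtain a section with
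\begin{equation}\label{E:Interp}
f=P+O(w^{K+1}),\qquad\norm s\le e^{Ct}\theta^{-j/2}\norm P_1 .
\end{equation}
The choices $P=w^j$ show that $f_j$ vanishes to order exactly $j$ for $j\le K$. Expanding these sections in the basis $(S_i)$ shows also that the leading coefficient $\ell_j$ of $f_j$ satisfies
\begin{equation}\label{E:Lead}
\ell_j\ge e^{-Ct}\theta^{j/2}.
\end{equation}

\medskip\noindent\emph{Upper bound.}
Let $k=\lfloor(1-\eta)t\rfloor$. Write $f=\sum_{j\ge1}b_jw^j$, $P=\sum_{j\le k}b_jw^j$, and $Y=\norm f_{\theta^{-1/2}}$. Almost surely $P\ne0$. By Lemma \ref{L:Grace} with $v=tw$, the polynomial $Q=\cD P$ has a zero in $\abs w\le1-\eta$. Bernstein's inequality $\norm{P'}_1\le k\norm P_1$ gives $\norm Q_1\ge\eta\norm P_1$.

There is $r\in[1-\eta,1]$ such that
\begin{equation}\label{E:MinMod}
\min_{\abs w=r}\abs Q\ge(\eta/12)^k\norm Q_1 .
\end{equation}
To see this, factor $Q$ and consider, for each root $w_i$, the ratio of $\min_{\abs w=r}\abs{w-w_i}$ to $\max_{\abs w=1}\abs{w-w_i}$. It is at least $\frac13$ if $\abs{w_i}\ge2$, and at least $\frac13\big\lvert r-\abs{w_i}\big\rvert$ otherwise. By Chebyshev's theorem, a monic polynomial of degree $n$ has modulus at least $(\eta/4)^n$ somewhere on any interval of length $\eta$. Apply this to $\prod_{\abs{w_i}<2}(r-\abs{w_i})$ to get \eqref{E:MinMod}.

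In particular, $Q$ has a zero strictly inside $\abs w=r$. Since $\abs{b_j}\le Y\theta^{j/2}$, we have $\norm{\cD(f-P)}_1\le CY\theta^{(k+1)/2}$. If $\cN_R=0$, Rouch\'e's theorem forces this bound to be at least the left side of \eqref{E:MinMod}. Consequently
\[\cN_R=0\quad\Longrightarrow\quad\max_{j\le k}\abs{b_j}\le\norm P_1\le e^{Ct}Y\theta^{(k+1)/2}.\]
Given $a_1,\dots,a_{j-1}$, the coefficient $b_j$ is complex Gaussian with variance $\ell_j^2$. By \eqref{E:Sup}, \eqref{E:Lead} and successive conditioning,
\[\PP_0(\cN_R=0)\le2e^{-y^2}+\prod_{j=1}^ke^{Ct}y^2\theta^{k+1-j}\le2e^{-y^2}+e^{Ct^2}y^{2k}\theta^{k(k+1)/2}.\]
Also, $\PP_1(B)\le y^2\PP_0(B)+(1+y^2)e^{-y^2}$ for every event $B$. Choosing $y=t\log(1/\theta)$, we obtain
\begin{equation}\label{E:Upper}
\log\PP_\beta(\cN_R=0)\le-\lr{\tfrac12(1-\eta)^2+o(1)}t^2\log(1/\theta).
\end{equation}

\medskip\noindent\emph{Lower bound.}
Now let $k=\lceil(1+2\eta)t\rceil$. For large $N$ we have $k\le2t$ and $K+1-k\ge t$. Lemma \ref{L:Grace} provides a polynomial $P$ of degree $k$ with
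\[P(0)=0,\qquad\cD P=-(w-w_0)^k,\qquad1+\eta\le\abs{w_0}=\rho_k/t\le2 .\]
Thus $\abs{\cD P}\ge\eta^k$ on the closed unit disk. From $P=\sum_mt^{-m}\partial_w^m(w-w_0)^k$ we get $\norm P_1\le e^{Ct}$.

Put $\lambda=e^{-C_1t}\theta^{k/2}$ and $\tau=\lambda\eta^k/8$, where $C_1$ is a large constant. By \eqref{E:Interp} there is $s_*\in H_N^\xi$ with $\norm{s_*}\le1$ whose function is $f_*=\lambda P+O(w^{K+1})$. By \eqref{E:Sup} and Cauchy's estimates,
\[\norm{f_*-\lambda P}_2\le e^{Ct}\theta^{(K+1)/2}=o(\tau).\]
On the event $B=\{\norm{f-f_*}_2\le\tau\}$ we therefore have $\norm{\cD(f-\lambda P)}_1\le4\tau$. Hence $\abs{\cD f}\ge4\tau$ on the unit disk, and $\cN_R=0$. At $w=0$ this inequality reads $\abs{a_1}\ell_1\ge4\tau t$. Since $\ell_1\le e^{Ct}$, it follows that $\PP_1(B)\ge e^{-Ct}\theta^k\,\PP_0(B)$.

By Jensen's inequality, translating a symmetric set by $s_*$ multiplies its Gaussian measure by at least $e^{-\norm{s_*}^2}$. So $\PP_0(B)\ge e^{-1}\PP_0(\norm f_2\le\tau)$. For $j\le K$, \eqref{E:Sup} and the Schwarz lemma give $\norm{f_j}_2\le e^{Ct}\theta^{j/2}$, whence
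\[\PP_0\lr{\abs{a_j}\norm{f_j}_2\le\tau/(2K)}\ge e^{-Ct}\theta^{\max(k-j,0)} .\]
In the same way, with probability at least $\frac12$,
\[\Big\lVert\sum_{j>K}a_jf_j\Big\rVert_2\le e^{Ct}\theta^{(K+1)/2}\le\tau/2 .\]
These $K+1$ events are independent, so $\PP_0(B)\ge e^{-Ct^2}\theta^{k(k-1)/2}$. We conclude that
\begin{equation}\label{E:Lower}
\log\PP_\beta(\cN_R=0)\ge-\lr{\tfrac12(1+2\eta)^2+o(1)}t^2\log(1/\theta).
\end{equation}
Letting $\eta\to0$ in \eqref{E:Upper} and \eqref{E:Lower} completes the proof of Theorem \ref{T:Main}. \qed

\section{Proof of Theorem \ref{T:All}}\label{S:All}
Almost surely the zeros of $s$ are simple and avoid $Z_N$. Write $\EE_{1,\xi}$ for expectation under the Palm measure at $\xi$. For measurable $\Phi\ge0$, the Kac--Rice formula, which here is the coarea formula on $\{(\xi,s):s(\xi)=0\}$, states that
\begin{equation}\label{E:KacRice}
\EE\sum_{s(\xi)=0}\Phi(\xi,s)=\int_\Sigma\EE_{1,\xi}[\Phi(\xi,s)]\,\frac{\abs{F_1'(0)}^2}{\pi\abs{F_0(0)}^2}\,dA(\xi).
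\end{equation}
Here $F_0,F_1$ belong to the basis adapted to $\xi$. By Lemma \ref{L:Basis}(a), the density is at most $CN$.

Let $\mathcal E(\xi)=\abs{E(\xi)}/N$, which does not depend on $N$. Then $\delta=1/(\sqrt N\mathcal E)$. Near a zero of $\sigma$, the function $\mathcal E$ is comparable to the reciprocal of the distance to that zero. Hence $\Lambda\le CN(1+\mathcal E^2)$ everywhere, and
\[\kappa\le C(\delta^2+N^{-1}).\]

On $\cK$ we have $\delta\le CN^{-1/2}$ and $\kappa\le C/N$. By Theorem \ref{T:Main}(1) and \eqref{E:KacRice}, the expected number of unpaired zeros in $\cK$ is $O(N\cdot N^{-5/2})$. This proves (1).

For (2) we may decrease $t$ so that $t<\rho_k$. Theorem \ref{T:Main}(2) holds along every sequence $\xi_N\in\cK\setminus Z_N$, and hence uniformly on that set. The expected number of exceptional zeros is then $O(N\cdot N^{-(k-1)(k+2)/2})=O(N^{2-k(k+1)/2})$.

For (3), Theorem \ref{T:Main}(1) shows that $\PP_1(\xi\text{ is not paired})\le C\min(1,\delta^4)$ for all $\xi\notin Z_N$. We claim that for all $x>0$,
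\begin{equation}\label{E:Sublevel}
\operatorname{Area}\{\mathcal E\le x\}\le Cx^a ,
\end{equation}
with $a=2$ if the critical points of $\phi$ are nondegenerate and $a=1$ in general. The first case is the inverse function theorem. In general $\phi$ is strictly subharmonic, so each critical point lies in a coordinate square on which one of the two pure second partial derivatives is bounded below by a positive constant. On each line in that direction, the corresponding first derivative is $O(x)$ only on a set of length $O(x)$. Fubini's theorem and compactness give \eqref{E:Sublevel}.

Decompose \eqref{E:KacRice} dyadically in $\sqrt N\mathcal E$. The expected number of unpaired zeros is at most
\[CN\sum_{m\ge0}2^{-4m}\big(2^mN^{-1/2}\big)^a\le CN^{1-a/2}.\]
Finally, $s$ has $N\deg L$ zeros. If $\sigma$ has $n_0$ distinct zeros, then $d(s/\sigma^N)$ has $N\deg L+n_0$ poles with multiplicity. It therefore has $N\deg L+n_0+2\operatorname{genus}(\Sigma)-2$ zeros. Since $\xi\mapsto\zeta(\xi)$ is injective, the numbers of unpaired zeros and of leftover critical points differ by a constant. \qed

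\section{Appendix: Estimates for the Field and the Bergman Kernel}\label{S:App}

\begin{proof}[Proof of Lemma \ref{L:Field}]
Let $\mathcal G$ be the Green's function with $\frac i{2\pi}\partial\bar\partial\,\mathcal G(\cdot,p)=\delta_p-\omega_h/\deg L$. It is smooth off the diagonal, and $\mathcal G(x,p)-\log\abs{z(x)-z(p)}^2$ is smooth near the diagonal. Hence its derivatives of order $j=1,2$ in $x$ are $O(d(x,p)^{-j})$.

By the Poincar\'e--Lelong formula, $\phi_N+\sum_{p\in Z_N}\mathcal G(\cdot,p)$ is harmonic on $\Sigma$, so it is constant. On the disk in question, $d(x,p)\ge\frac12d(\xi,p)$ for all $p\in Z_N$. Summing over the $N\deg L$ points $p$ bounds $E$ and the second derivatives of $\phi_N$. Finally, $A'=\partial_z^2(\phi_N-N\psi)$ and $N\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Basis}]
By \eqref{E:Frame} and \eqref{E:TCZ}, $\sum_j\lvert F_j(u/\sqrt N)\rvert^2\to e^{\abs u^2}$ with all derivatives, locally uniformly in $u$ and uniformly in $\xi$. Fix $n$. For $0\le i,j\le n$, let $V_{ij}$ be the coefficient of $u^i$ in $F_j(u/\sqrt N)$. The matrix $V$ is lower triangular with nonnegative diagonal. Comparing coefficients of $u^i\bar u^l$ shows that $VV^*\to\operatorname{diag}(1/i!)$. By continuity of the Cholesky factorization, $V\to\operatorname{diag}(1/\sqrt{i!})$. Since $n$ is arbitrary and the functions $F_j(u/\sqrt N)$ are locally bounded, (a) follows.

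On $\abs z\le2r$, \eqref{E:TCZ} gives $\sum_j\abs{F_j}^2\le Ce^{CNr^2}$. The first claim in (b) is then the Cauchy--Schwarz inequality. For the second, let $F_J=\sum_{j\in J}a_jF_j$. By the submean inequality, $Y^2$ is at most four times the average of $\abs{F_J}^2$ over $\abs z\le2r$. By Jensen's inequality, $\EE\, e^{Y^2/M^2}$ is at most the average of $\EE\, e^{4\abs{F_J(z)}^2/M^2}$. This is at most $2$ once $M^2\ge8\sup_{\abs z\le 2r}\sum_j\abs{F_j}^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Jets}]
Let $0\le\chi\le1$ be a smooth cutoff supported in $\abs u<1$ and equal to $1$ on $\abs u\le\frac12$. Put
\[W=(K+1)\,\chi(z/r)\log\abs{z/r}^2\le0 .\]
As a distribution, $W_{z\bar z}\ge-C(K+1)r^{-2}\ge-2CN/M_0^2$. Fix $M_0$ so that this is at least $-\frac N2\psi_{z\bar z}$, and then fix $c$ so that $r<r_0$. For large $N$, the bundle $L^N\otimes T\Sigma$ with the extra weight $e^{-W}$ has curvature at least $\frac N4\omega_h$.

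Under this curvature bound, the $L^2$ theorem of H\"ormander and Demailly \cite{D} solves $\bar\partial u=\gamma$, for an $L^N$-valued $(0,1)$-form $\gamma$, with
\[\int\norm u^2e^{-W}dA\le\frac CN\int\norm\gamma^2e^{-W}dA .\]
Take $\gamma=\bar\partial(\chi(z/r)\,G\,\fr^N)$. It is supported in $r/2\le\abs z\le r$, where $e^{-W}\le4^{K+1}$ and $\norm\fr\le1$. So the right side is at most $CN^{-1}4^K\sup\abs G^2$.

Near $\xi$, the section $u$ is holomorphic and $\norm u^2\abs z^{-2(K+1)}$ is integrable, so $u=O(z^{K+1})$. The holomorphic section $s=\sqrt N\,(\chi(z/r)\,G\,\fr^N-u)$ thus has the required Taylor expansion. Moreover $\norm s^2\le C(Nr^2+4^K)\sup\abs G^2\le e^{CK}\sup\abs G^2$.
\end{proof}

\end{document}
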